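\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathbb{V}}
\newcommand{\Vmax}{\mathbb{V}^{\max}}
\newcommand{\Vdem}{\mathbb{V}^{\mathit{dem}}}
\newcommand{\nds}{\mathrm{NDS}}
\newcommand{\WR}{\mathrm{WR}}
\newcommand{\rew}{\mathit{rew}}
\newcommand{\sinit}{s_{\mathit{init}}}
\newcommand{\sched}{\mathfrak{S}}
\newcommand{\tsched}{\mathfrak{T}}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\dist}{dist}
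\DeclareMathOperator{\lev}{lev}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{The complexity of the demonic variance\\ in Markov decision processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The demonic variance, introduced by Piribauer, measures how far apart the outcomes of two independently scheduled runs of a Markov decision process (MDP) can be. This paper determines the complexity of the demonic variance and of the maximal variance.

For weighted reachability, the threshold problem for the demonic variance is NP-complete, even for acyclic MDPs with fair coins and weights $-1,0,1$. For accumulated non-negative rewards, it is NEXPTIME-complete, and the problem for the maximal variance is EXPTIME-complete. For integer rewards, both problems are undecidable. Nevertheless, both quantities have a fully polynomial-time approximation scheme in all three settings. The constructions also show that the threshold problem is NEXPTIME-complete for the variance-penalized expectation and undecidable for the maximal termination probability of one-counter MDPs.
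\end{abstract}

\section{Introduction}

Two runs of a system can differ because of chance and because its environment makes different choices. Markov decision processes (MDPs) model both causes, with a \emph{scheduler} making the choices. Piribauer \cite{Pir24} proposed a measure for their joint effect on a numerical outcome $X$. We study how hard it is to evaluate this measure.

\head{Demonic variance and non-determinism score.}
Let $X_1$ and $X_2$ be the outcomes of independent runs of an MDP $\cM$ under schedulers $\sched$ and $\tsched$, and put $\Var^{\sched,\tsched}_\cM(X)=\frac12\E((X_1-X_2)^2)$. The \emph{demonic variance} $\Vdem_\cM(X)$ is the supremum of this value over all pairs. The restriction to $\sched=\tsched$ gives the \emph{maximal variance} $\Vmax_\cM(X)$. The \emph{non-determinism score} is $\nds(\cM,X)=\Vdem_\cM(X)/\Vmax_\cM(X)-1$.

Upper complexity bounds for weighted reachability and for accumulated non-negative rewards are given in \cite{Pir24}. Three questions are left open there: the exact complexities, the case of negative rewards, and approximability. We answer all three. Our starting point is the following observation.

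\begin{example}
Let $Z\subseteq[-\frac14,\frac14]$ be a finite set of rationals. Consider an MDP that offers, for each $m\in Z$, an action $\alpha_m$ producing an outcome in $\{-1,0,1\}$ with mean $m$ and second moment $\frac12-m^2$. Then
$\Var^{\alpha_m,\alpha_{m'}}=\frac12-\frac12(m+m')^2$.
So the demonic variance is $\frac12$ iff $Z$ meets $-Z$. We will build small MDPs that behave in this way for sets $Z$ of exponential, and even doubly exponential, size.
\end{example}

\head{Contributions.}
We obtain the following classification. The upper bounds follow from \cite{Pir24}, and the lower bounds are new.
\begin{center}\small
\begin{tabular}{l|ccc}
 & $\Vmax\geq\vartheta$ & $\Vdem\geq\vartheta$ & $\nds>0$\\\hline
weighted reachability & in P \cite{Pir24} & NP-complete & NP-complete\\
rewards in $\mathbb N$ & EXPTIME-compl. & NEXPTIME-compl. & NEXPTIME-compl.\\
rewards in $\mathbb Z$ & undecidable & undecidable & undecidable
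\end{tabular}
\end{center}
In addition, we prove:
\begin{itemize}
\item In all three rows, $\Vmax$ and $\Vdem$ have a fully polynomial-time approximation scheme (Theorem~\ref{thm:fptas}).
\item The threshold problem for the variance-penalized expectation with non-negative rewards is NEXPTIME-complete (Corollary~\ref{cor:vpe}).
\item The threshold problem for the maximal termination probability of one-counter MDPs is undecidable (Corollary~\ref{cor:oc}).
\end{itemize}

\head{Related work.}
The earlier lower bounds we know of concern \emph{small} variance. Mannor and Tsitsiklis \cite{MT11} prove NP-hardness and give pseudo-polynomial approximations over a finite horizon. Piribauer, Sankur, and Baier \cite{PSB22} show that the variance-penalized expectation is EXPTIME-hard and in NEXPTIME. Their reduction asks for a scheduler that hits one reward value surely, which has no direct analogue when the spread is maximized.

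Quadratic programs with a single non-convex direction are NP-hard over general polytopes \cite{PV91,Mat96}. Here the polytope has to come from an MDP. Etessami et al.\ \cite{EKVY08} construct MDPs whose Pareto curve for two objectives has $n^{\Omega(\log n)}$ vertices. Our gadget rests on the approximation of a parabola by iterated folding, familiar from Yarotsky's work on neural networks \cite{Yar17}. We realize it with monotone operations and add exact Boolean tests.

The quantitative termination problem for one-counter MDPs goes back to \cite{BBEKW10}, and the value can be approximated \cite{BBEK13}. Piribauer and Baier \cite{PB24} show that this problem and several others with integer weights are at least as hard as the Positivity problem. To our knowledge, decidability has remained open. From \cite{PB24} we take the idea of summing a recurrence over a geometrically distributed counter value. From Balaji et al.\ \cite{BKNPS19} we take the simulation of counter programs by value iteration, with subtraction replaced by a common offset. Our addition is a simulation that predicts and cancels its own offset, which makes a rational threshold possible.

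\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Markov decision processes.}
We write $\cM=(S,\mathit{Act},P,\sinit)$ for a finite MDP with rational probabilities. All numbers are encoded in binary. Schedulers may use randomization and the whole history. By $\E^{\max}_{\cM,s}$ and $\E^{\min}_{\cM,s}$ we denote the supremum and infimum of expectations from $s$, omitting $s$ if $s=\sinit$.

Let $T$ be the set of absorbing states. Given rational weights on $T$, the variable $\WR$ is the weight of the absorbing state reached. Given $\rew\colon S\to\mathbb Z$ vanishing on $T$, the variable $\rew$ is the sum of the rewards along the run.

\begin{assumption}\label{ass}
From every state and under every scheduler, $T$ is reached almost surely.
\end{assumption}

As in \cite{Pir24}, this can be enforced by collapsing end components whenever the variable is almost surely defined and finite under all schedulers. If $p$ is the least positive transition probability, $T$ is then reached within $|S|$ steps with probability at least $p^{|S|}$. Hence we can compute in polynomial time an integer $M\geq1$ such that, from all states and under all schedulers, the expected time to reach $T$ is at most $M$ and $\E(\rew^2)\leq M^2$.

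\head{Moments.}
For $X\in\{\WR,\rew\}$, let $\cK$ be the closure of the set of pairs $(\E^\sched_\cM(X),\E^\sched_\cM(X^2))$. It is compact, and it is convex because schedulers can be mixed. By independence,
\begin{equation}\label{eq:moments}
\Vmax_\cM(X)=\max_{e\in\cK}\,(e_2-e_1^2),\qquad
2\Vdem_\cM(X)=\max_{e,e'\in\cK}\,(e_2+e_2'-2e_1e_1').
\end{equation}
Neither value changes when a constant is added to $X$.

\head{Known upper bounds.}
We use these results of \cite{Pir24}. For $\WR$, the maximal variance is computable in polynomial time, and two memoryless deterministic schedulers attain the demonic variance. For non-negative rewards, the maximal variance is computable in exponential time. The demonic variance is then attained by two deterministic schedulers that remember only the accumulated reward, up to a bound computable in polynomial time. Guessing and evaluating such a pair puts the problems $\Vdem\geq\vartheta$ and $\nds>0$ in NP and NEXPTIME, respectively.

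\section{Demonic variance and contact with a parabola}\label{sec:contact}

This section provides the tools for the lower bounds. We relate the demonic variance to a function of one variable and then show how to program this function. The proofs are in Appendix~\ref{app:contact}.

\subsection{Contact sets and shift systems}

For a continuous $D\colon\mathbb R\to\mathbb R$ of at most linear growth, let $\beta(D)=\max_\lambda(D(\lambda)-\lambda^2)$. The set $Z(D)$ of maximizers is the \emph{contact set} of $D$.

\begin{lemma}\label{lem:contact}
Suppose that $\E^{\max}_\cM(X^2+2\lambda X)=\theta+D(\lambda)$ for all $\lambda\in\mathbb R$ and that $Z(D)=-Z(D)$. Then $\Vdem_\cM(X)=\theta+\beta(D)$. Moreover, $\Vmax_\cM(X)=\Vdem_\cM(X)$ iff $0\in Z(D)$.
\end{lemma}

\begin{definition}
A \emph{shift system} has finitely many unknown functions $D_s\colon\mathbb R\to\mathbb R$, one of which is the \emph{output}. Each unknown has one equation, of one of the forms
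\[
D_s(w)=aw+b,\qquad D_s=\max_{t\in I}D_t,\qquad D_s=\sum_{t\in I}p_tD_t,\qquad D_s(w)=\tfrac12D_t(w+r).
\]
Here $a,b\in\mathbb Q$, $(p_t)_{t\in I}$ is a rational probability distribution, and $r\in\mathbb Z$ is called a \emph{shift}. Every cycle of dependencies must contain an equation of the last form.
\end{definition}

Nested right-hand sides abbreviate systems with one unknown for each subexpression.

\begin{lemma}\label{lem:compare}
Let $(D_s)$ and $(H_s)$ be functions of polynomial growth on a coset $\lambda+\mathbb Z$. If $(D_s)$ satisfies a shift system there, and $(H_s)$ satisfies it with $\geq$ in place of $=$, then $D_s\leq H_s$. In particular, solutions of polynomial growth are unique on each coset.
\end{lemma}

\begin{lemma}\label{lem:realize}
Every shift system has a continuous solution of linear growth. If $D$ is its output, one can construct in polynomial time a power of two $K$ and an MDP $\cM$ such that $X=\rew$ satisfies
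\[
\E^{\max}_\cM(X^2+2\lambda X)=K^2/2+D(\lambda)\qquad\text{for all }\lambda\in\mathbb R.
\]
Just before absorption, a run receives one final reward from $\{-K,0,K\}$. All other non-zero rewards are shifts of the system. Without shifts, $\cM$ is acyclic apart from its absorbing state.

The same holds for the identity $\E^{\max}_\cM(X-X^2-2\lambda X)=-K^2/2+D(\lambda)$.
\end{lemma}

\subsection{Circuits with a prescribed contact set}

A \emph{circuit} is an acyclic network of binary gates $\max$, $+$, and $\avg$ (arithmetic mean) over the five leaves $0,\pm1,\pm\lambda$. Gate $v$ computes a function $F_v(\lambda)$. We assign to every gate or leaf $v$ successors $v_{ab}$ such that
\begin{equation}\label{eq:normal}
F_v=\max_{a\in\{0,1\}}\ \frac12\sum_{b=1}^4F_{v_{ab}}.
\end{equation}
If $v$ has inputs $v_0,v_1$, the tuple $(v_{a1},\dots,v_{a4})$ is $(v_a,v_a,0,0)$ for $\max$, $(v_0,v_0,v_1,v_1)$ for $+$, and $(v_0,v_1,0,0)$ for $\avg$. For a leaf $v$ it is $(v,v,0,0)$.

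\begin{lemma}\label{lem:explicit}
Given a circuit computing $F$, a rational $c>0$, and rational affine functions $\ell,\ell'$, one can construct in polynomial time a system without shifts whose output is $cF(\ell(w))+\ell'(w)$.
\end{lemma}

Let $\varphi$ be a Boolean circuit of depth at most $d$ with binary gates $\wedge,\vee$ over the literals of $x_0,\dots,x_{n-1}$, where $n\geq2$. We turn $\varphi$ into a circuit $G_\varphi$. Start with
\begin{equation}\label{eq:u}
u_0^\pm=\pm2\lambda-1,\qquad u_{k+1}^+=\max(u_k^+,u_k^-),\qquad u_{k+1}^-=\avg(u_k^+,u_k^-)+4^{-k}\qquad(k\leq n).
\end{equation}
The constants arise by repeated averaging with $0$. For each literal $x_i$ or $\neg x_i$, make a copy of the chain $u_{i+2}^-,\dots,u_{n+1}^-$. The copy uses the original inputs, except that $u_{i+1}^+$ is replaced by $u_i^+$ for $x_i$ and by $u_i^-$ for $\neg x_i$. Its last gate represents the literal. On top of these gates, $G_\varphi$ evaluates $\varphi$ with $\max$ for $\vee$ and $\avg$ for $\wedge$.

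To describe the result, put $y_0=\lambda$ and $y_{k+1}=|y_k|-2^{-k-1}$. Let $\Gamma$ be the set of odd multiples of $2^{-n}$ in $(-1,1)$. A point $\hat\lambda\in\Gamma$ \emph{encodes} the assignment in which $x_i$ is true iff $y_i(\hat\lambda)>0$. Let $\gamma=2^{-d-2n-3}$ and $F_\varphi=\max(G_\varphi,-\gamma)$.

\begin{proposition}\label{prop:parabola}
The following statements hold.
\begin{enumerate}
\item Every assignment is encoded by exactly one point of $\Gamma$, computable in polynomial time.
\item $G_\varphi(\lambda)=\lambda^2-\dist(\lambda,\Gamma)^2-p(\lambda)$ with $p\geq0$. If $|\lambda-\hat\lambda|\leq2^{-n-1}$ for some $\hat\lambda\in\Gamma$, then $p(\lambda)=0$ if $\hat\lambda$ encodes a satisfying assignment, and $p(\lambda)>\gamma$ otherwise.
\item Suppose that $x_0$ does not occur in $\varphi$. If $\varphi$ is satisfiable, then $\beta(F_\varphi)=0$ and $Z(F_\varphi)=-Z(F_\varphi)\subseteq\Gamma$. Otherwise, $\beta(F_\varphi)=-\gamma$ and $Z(F_\varphi)=\{0\}$.
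\end{enumerate}
\end{proposition}

\section{Weighted reachability}\label{sec:WR}

\noindent\textbf{Main result.}
\emph{For weighted reachability, the demonic variance cannot be computed in polynomial time unless $\mathrm P=\mathrm{NP}$.}

\begin{theorem}\label{thm:WR}
Deciding $\Vdem_\cM(\WR)\geq\vartheta$ and deciding $\nds(\cM,\WR)>0$ are NP-complete. Hardness holds for $\vartheta=\frac12$ and acyclic MDPs with weights $-1,0,1$ and probabilities in $\{0,\frac12,1\}$.
\end{theorem}

\begin{proof}
Given a 3-CNF formula $\varphi$ over $x_1,\dots,x_{n-1}$, apply Lemmas~\ref{lem:explicit} and~\ref{lem:realize} to $F_\varphi$. Only the final reward is non-zero, so $\rew/K$ is a weighted reachability variable with weights $-1,0,1$. By Lemma~\ref{lem:contact} and Proposition~\ref{prop:parabola},
\[
\Vdem_\cM(\WR)=\tfrac12+\beta(F_\varphi)/K^2 .
\]
If $\varphi$ is satisfiable, this is $\frac12$, and the score is positive as $0\notin\Gamma$. Otherwise it is less than $\frac12$ and the score is $0$.

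All probabilities in the construction are dyadic. Each distribution can therefore be replaced by an acyclic gadget of polynomial size that compares fair random bits, one by one, with the binary expansions of the cumulative probabilities.
\end{proof}

Three values are needed. If $\WR$ takes only two, then $e_2$ is an affine function of $e_1$ on $\cK$. So $\cK$ is a segment, and the second maximum in \eqref{eq:moments} is attained at its endpoints. These are determined by $\E^{\min}_\cM(\WR)$ and $\E^{\max}_\cM(\WR)$, which are computable in polynomial time.

\section{Accumulated rewards}\label{sec:acc}

\noindent\textbf{Main result.}
\emph{For non-negative rewards, the threshold problem is EXPTIME-complete for the maximal variance and NEXPTIME-complete for the demonic variance. For integer rewards, both problems are undecidable, but both values have a fully polynomial-time approximation scheme.}

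\medskip\noindent
We state the steps here and prove them in Appendices~\ref{app:nonneg}--\ref{app:approx}.

\subsection{Non-negative rewards}\label{sec:nonneg}

The accumulated reward can store the name of a gate in an exponentially large circuit. The MDP cannot read this number, but the circuits $G_\varphi$ can penalize a scheduler that updates it incorrectly.

A \emph{succinct circuit} is a circuit whose gates and leaves are named by $m$-bit numbers. It is given by the names of the five leaves and a Boolean circuit that computes the type and the inputs of each gate. The output gate has the all-zero name.

\begin{proposition}\label{prop:simulate}
Given a succinct circuit computing a function $F$ with $Z(F)\subseteq[-1,1]$, one can construct in polynomial time a shift system with positive shifts whose output $D$ satisfies $\beta(D)=\delta^2\beta(F)$ and $Z(D)=\delta Z(F)$ for some $\delta>0$.
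\end{proposition}

The number $\delta$ is doubly exponentially small, but it does not appear in the threshold.

\begin{theorem}\label{thm:nonneg}
For non-negative rewards, deciding $\Vmax_\cM(\rew)\geq\vartheta$ is EXPTIME-complete. Deciding $\Vdem_\cM(\rew)\geq\vartheta$ and deciding $\nds(\cM,\rew)>0$ are NEXPTIME-complete.
\end{theorem}

\begin{corollary}\label{cor:vpe}
For non-negative rewards and rational $c>0$, deciding whether
$\sup_\sched\bigl(\E^\sched_\cM(\rew)-c\,\Var^\sched_\cM(\rew)\bigr)\geq\vartheta$
is NEXPTIME-complete. Hardness holds for $c=1$.
\end{corollary}

\subsection{Integer rewards}\label{sec:integer}

With rewards of both signs, an MDP can draw an unbounded horizon at random and then count it down. Its value is then a discounted sum of the iterates of a Bellman operator.

\begin{proposition}\label{prop:series}
Given a two-counter machine and $\sigma\in\{-1,1\}$, one can compute rational stochastic matrices $P_0,P_1$, a rational probability vector $\nu$, and a rational vector $U_0$ with entries in $[2,4]$ with the following property. Let $U_{k+1}=\max(P_0U_k,P_1U_k)$ componentwise and
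\[
\Sigma=\sum_{k\geq0}16^{-k}\,\nu\cdot U_k .
\]
If the machine does not halt, then $\Sigma=16/5$. If it halts, then $\sigma(\Sigma-16/5)>0$.
\end{proposition}

In the simulation, each successful zero test adds an unwanted offset to all values. We arrange that the time of the next successful test is always known, so that its discounted contribution can be subtracted in advance.

\begin{theorem}\label{thm:integer}
For integer rewards, each of the problems $\Vmax_\cM(\rew)\geq\vartheta$, $\Vdem_\cM(\rew)\geq\vartheta$, and $\nds(\cM,\rew)>0$ is undecidable, even under Assumption~\ref{ass}.
\end{theorem}

In a \emph{one-counter MDP}, each transition changes a counter by $-1$, $0$, or $1$. A run starts with counter value $1$ and \emph{terminates} if the counter reaches $0$.

\begin{corollary}\label{cor:oc}
It is undecidable whether the maximal termination probability of a one-counter MDP is at least a given rational. The same holds for the strict inequality.
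\end{corollary}

\subsection{Approximation}\label{sec:approx}

We first express both variances through maximal expectations.

\begin{lemma}\label{lem:minimax}
Let $f(c)=\E^{\max}_\cM((X-c)^2)$ and $I=[\E^{\min}_\cM(X),\E^{\max}_\cM(X)]$. Then
\[
\Vmax_\cM(X)=\min_{c\in I}f(c),\qquad
2\Vdem_\cM(X)=\max_{m\in I}\min_{c\in I}\bigl(f(m)+f(c)-(m-c)^2\bigr).
\]
\end{lemma}

Runs can be exponentially long, so rounding errors in the accumulated reward would add up. Instead, we smooth the value function with a Gaussian. This preserves the Bellman inequalities, and the result has exponentially accurate polynomial approximations of low degree.

\begin{proposition}\label{prop:second}
Given $\cM$ with integer rewards, $w_0\in\mathbb Q$, and rationals $\varepsilon,\eta\in(0,1)$, let $V=\E^{\max}_\cM((w_0+\rew)^2)$. A number $\hat V$ with $V\leq\hat V\leq(1+O(\varepsilon))V+O(\eta)$ can be computed in time polynomial in $1/\varepsilon$ and the binary length of the input. The implied constants are absolute.
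\end{proposition}

\begin{theorem}\label{thm:fptas}
For weighted reachability and for accumulated integer rewards, $\Vmax$ and $\Vdem$ can be computed up to relative error $\varepsilon$ in time polynomial in the input size and $1/\varepsilon$. If $\Vmax>0$, the same holds for the non-determinism score with absolute error $\varepsilon$.
\end{theorem}

\section{Conclusion}

We have shown that the NP, EXPTIME, and NEXPTIME bounds resulting from \cite{Pir24} are tight, and that negative rewards make the threshold problems undecidable. All of this hardness depends on very high precision: any inverse-polynomial relative error can be achieved in polynomial time.

Our approximation scheme uses the ellipsoid method and returns values only. A practical version that also returns schedulers would be useful. The lower bounds for non-negative rewards use their binary encoding, and we leave the unary case open. Finally, Proposition~\ref{prop:series} may apply to further problems shown to be Positivity-hard in \cite{PB24}.

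\appendix

\section{Omitted proofs of Section~\ref{sec:contact}}\label{app:contact}

\begin{proof}[Proof of Lemma~\ref{lem:contact}]
Write $\beta=\beta(D)$. We have
\[
\theta+D(\lambda)-\lambda^2=\max_{e\in\cK}\bigl(e_2+e_1^2-(e_1-\lambda)^2\bigr).
\]
Hence $\theta+\beta=\max_\cK(e_2+e_1^2)$, and $Z(D)$ is the set of first coordinates of the maximizers. Now
\[
e_2+e_2'-2e_1e_1'=(e_2+e_1^2)+(e_2'+e_1'^2)-(e_1+e_1')^2\leq2(\theta+\beta).
\]
Equality holds for two maximizers with opposite first coordinates, and these exist as $Z(D)=-Z(D)$. Finally, $e_2-e_1^2=(e_2+e_1^2)-2e_1^2$ equals $\theta+\beta$ iff $e$ is a maximizer with $e_1=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Let $h(w)=\max(0,\max_s(D_s(w)-H_s(w)))$. At a maximum or a convex combination, the difference $D_s(w)-H_s(w)$ is at most the largest difference among the arguments. Following arguments, we reach an affine equation or a shift. So $h(w)=0$ or $h(w)\leq\frac12h(w+r)$ for some shift $r$. After $k$ iterations, $h(w)$ is bounded by $2^{-k}$ times a polynomial in $k$. Thus $h=0$.
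\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:realize}]
Let $(g(x),\theta)$ be $(x^2,K^2/2)$ in the first case and $(x-x^2,-K^2/2)$ in the second. In both cases the claim reads $\E^{\max}_\cM(g(\lambda+X))=g(\lambda)+\theta+D(\lambda)$.

Let $Y$ take the values $\pm K$ with probabilities $\frac14+\frac{q}{2K^2}\pm\frac{m}{2K}$ and the value $0$ otherwise. This is a distribution if $K\geq4(1+|m|+|q|)$. It has mean $m$ and second moment $K^2/2+q$. Given $\ell(w)=aw+b$, choose $(m,q)=(a/2,b)$ in the first case and $(m,q)=(-a/2,-a/2-b)$ in the second. Then
\[
\E(g(w+Y))=g(w)+\theta+\ell(w)\qquad\text{for all }w.
\]
To \emph{exit with $\ell$} means to collect such a reward $Y$ and move to the absorbing state.

The MDP has a state of reward $0$ for each unknown. An affine equation exits with its right-hand side. A maximum is a choice of actions, and a convex combination is a random transition. For $D_s(w)=\frac12D_t(w+r)$, the process moves with probability $\frac12$ through a state of reward $r$ to $t$. Otherwise it exits with the affine function $g(w)-g(w+r)$. Take $K$ large enough for all exits. The condition on cycles gives Assumption~\ref{ass}.

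The functions $W_s(w)=\E^{\max}_{\cM,s}(g(w+\rew))-g(w)-\theta$ are suprema of affine functions with bounded coefficients. So they are continuous and of linear growth. Conditioning on the first step shows that they solve the system. For a shift, the calculation is
\[
W_s(w)=\tfrac12\bigl(g(w+r)+W_t(w+r)\bigr)+\tfrac12\bigl(2g(w)-g(w+r)\bigr)-g(w)=\tfrac12W_t(w+r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:explicit}]
Let $L$ be the depth of the circuit. For $0\leq k\leq L$ and each $v$ of height at most $L-k$, use an unknown $D_{v,k}$ for $c2^kF_v(\ell(w))+\ell'(w)$. For leaves this function is affine. For gates, \eqref{eq:normal} gives $D_{v,k}=\max_a\frac14\sum_bD_{v_{ab},k+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:parabola}]
(1) For $k<n$, let $\Gamma_k$ be the set of odd multiples of $2^{-n}$ in $(-2^{-k},2^{-k})$, and let $\Gamma_n=\{0\}$. Then $\Gamma_k$ consists of the positive numbers $\Gamma_{k+1}+2^{-k-1}$ and their negatives. Starting from $y_n=0$, the recursion $y_k=\pm(y_{k+1}+2^{-k-1})$ is therefore a bijection from sign patterns to $\Gamma_0=\Gamma$. The same description gives $\dist(y_k,\Gamma_k)=\dist(y_{k+1},\Gamma_{k+1})$ for every real $\lambda$. So $\dist(\lambda,\Gamma)=|y_n|$.

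(2) We claim that $u_k^\pm=\lambda^2-(y_k\mp2^{-k})^2$. This holds for $k=0$. If it holds for $k$, then \eqref{eq:u} yields
\[
u_{k+1}^+=\lambda^2-(|y_k|-2^{-k})^2,\qquad u_{k+1}^-=\lambda^2-y_k^2,
\]
which is the claim for $k+1$. In particular, $u_{n+1}^-=\lambda^2-\dist(\lambda,\Gamma)^2$ and $u_{i+1}^+-u_i^\pm=2^{2-i}\max(0,\mp y_i)$.

The input $u_{i+1}^+$ enters the end of the copied chain with weight $2^{i-n}$. So the gates of $x_i$ and $\neg x_i$ compute $u_{n+1}^-$ minus the penalties $2^{2-n}\max(0,-y_i)$ and $2^{2-n}\max(0,y_i)$, respectively. A gate for $\vee$ takes the minimum of two penalties, and a gate for $\wedge$ takes their mean. Hence $p\geq0$.

Each $y_i$ is $1$-Lipschitz, and $|y_i(\hat\lambda)|\geq2^{-n}$ for $i<n$. If $|\lambda-\hat\lambda|\leq2^{-n-1}$, true literals thus have penalty $0$ and false literals have penalty at least $2^{1-2n}$. By induction, true gates have penalty $0$ and false gates of height $h$ have penalty at least $2^{1-2n-h}>\gamma$.

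(3) By (2), $F_\varphi(\lambda)\leq\lambda^2$, with equality exactly at the codes of satisfying assignments. This set is symmetric, as negating $\lambda$ changes only $y_0$. If $\varphi$ is unsatisfiable, every $\lambda$ has $p(\lambda)>\gamma$ or $\dist(\lambda,\Gamma)^2>\gamma$. Then $F_\varphi(\lambda)-\lambda^2\leq-\gamma$, with equality exactly at $0$.
\end{proof}

\section{Omitted proofs of Section~\ref{sec:nonneg}}\label{app:nonneg}

\begin{proof}[Proof of Proposition~\ref{prop:simulate}]
Let $L=2^m$.

\head{The counter.}
For $m$-bit numbers $x,y$, read the integer $t4^m+x2^m+y$ as a time $t$ and two registers. A \emph{round} of type $(a,b)$ has $2m$ steps, each of which increments $t$. For $i\leq m$, step $i$ overwrites bit $i$ of $y$ with bit $i$ of the successor $x_{ab}$ from \eqref{eq:normal}. Step $m+i$ overwrites bit $i$ of $x$ with bit $i$ of $y$. Every step adds a positive number from
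\[
R=\{4^m\}\cup\{4^m\pm2^l\mid0\leq l<2m\}.
\]
Write $[k,v]$ for the integer with $t=2mk$ and the name of $v$ in both registers. A round takes $[k,v]$ to $[k+1,v_{ab}]$.

The five \emph{halting values} are $j_v=[L,v]$ for the leaves $\pm\lambda$ and $j_v=[2L,v]$ for the constant leaves. Starting from $0$, the registers hold a leaf after $L$ rounds, and constant leaves have only constant successors. So every sequence of rounds reaches a halting value. No halting value occurs strictly inside a round. Fix the least $n$ with $2^n\geq(4mL+1)4^m$.

\head{Guards.}
Let $A=A(a,b,i,r)$ be the set of non-halting values $j\in\{0,\dots,2^n-1\}$ at which step $i$ of a round of type $(a,b)$ adds $r$. The map $\lambda(w)=(2w+1)2^{-n}-1$ sends $\{0,\dots,2^n-1\}$ onto $\Gamma$. By Proposition~\ref{prop:parabola}(1), we can construct in polynomial time a Boolean circuit $\varphi$ satisfied exactly by the assignments encoded by $\lambda(A)$. Negations are moved to the inputs by duplicating gates. Put
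\[
G_A(w)=4^{n-1}G_\varphi(\lambda(w))+\bigl(w^2-4^{n-1}\lambda(w)^2\bigr).
\]
The bracket is affine, so Lemma~\ref{lem:explicit} applies. We use one depth bound, and hence one $\gamma$, for all guards. Proposition~\ref{prop:parabola}(2) gives $G_A(w)\leq w^2$ for all $w$. For fixed $|f|\leq\frac14$ and all $j\in\mathbb Z$, it also gives
\begin{equation}\label{eq:guard}
G_A(j+f)=(j+f)^2-f^2-p_A(j),\qquad p_A(j)=0\text{ if }j\in A,\quad p_A(j)\geq\gamma\text{ otherwise.}
\end{equation}
For $j$ outside $\{0,\dots,2^n-1\}$, the distance term alone gives $p_A(j)\geq\frac12$.

\head{The system.}
Let $\eta=\gamma/16<1/64$. For a leaf $v$, let $\ell_v(w)=\eta^2F_v(w/\eta)$, which is one of $0,\pm\eta^2,\pm\eta w$. With $D^{ab}_{2m+1}=D$, the equations are
\begin{align*}
D(w)&=\max\Bigl\{\max_a\tfrac14\textstyle\sum_bD_1^{ab}(w),\ \displaystyle\max_{v\text{ leaf}}\bigl(j_vw-\tfrac12j_v^2+\ell_v(w-j_v)\bigr)\Bigr\},\\
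D_i^{ab}(w)&=\max_{r\in R}\Bigl\{\tfrac14D_{i+1}^{ab}(w+r)+\tfrac38G_{A(a,b,i,r)}(w)-\tfrac18(2rw+r^2)\Bigr\}\qquad(1\leq i\leq2m).
\end{align*}
Each term in the second line is the mean of a shift term and a function covered by Lemma~\ref{lem:explicit}. So this is a shift system of polynomial size.

Substitute $w^2/2+\eta^2$ for $D$ and all $D_i^{ab}$. Every right-hand side is then at most $w^2/2+\eta^2$, because $G_A(w)\leq w^2$ and $\ell_v(z)-z^2/2\leq\eta^2$. By Lemma~\ref{lem:compare},
\begin{equation}\label{eq:global}
D(w)\leq w^2/2+\eta^2\qquad\text{for all }w\in\mathbb R.
\end{equation}

\head{Correct updates are optimal.}
Fix $|f|\leq\frac14$. For $j\in\mathbb Z$, put $E(j)=D(j+f)-\frac12((j+f)^2-f^2)$, and define $E_i^{ab}$ likewise. By \eqref{eq:guard}, the equations become
\begin{align*}
E(j)&=\max\Bigl\{\max_a\tfrac14\textstyle\sum_bE_1^{ab}(j),\ \displaystyle\max_vh_v(j-j_v)\Bigr\},\\
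E_i^{ab}(j)&=\max_{r\in R}\bigl\{\tfrac14E_{i+1}^{ab}(j+r)-\tfrac38p_{A(a,b,i,r)}(j)\bigr\},
\end{align*}
where $h_v(k)=-k^2/2-kf+\ell_v(k+f)$. We have $|h_v(0)|\leq\eta$. For integers $k\neq0$, we have $h_v(k)\leq-|k|/4+2\eta|k|<-\eta$. Lemma~\ref{lem:compare} now gives $E,E_i^{ab}\leq\eta$ everywhere.

A term with a violated guard is thus at most $\eta/4-3\gamma/8<-\eta$. At a halting value all guards are violated, so $E(j_v)=\ell_v(f)$. We proceed by backward induction along the correctly executed rounds from $0$ to the halting values. The correct terms are always at least $-\eta$, and all other terms are smaller than $-\eta$. Hence every non-halting $[k,v]$ occurring in these rounds satisfies
\[
E([k,v])=\omega\max_a\tfrac12\textstyle\sum_bE([k+1,v_{ab}]),\qquad\omega=\tfrac12\cdot4^{-2m}.
\]

\head{Evaluation.}
Let $\delta=\eta\omega^L$. For a constant leaf $v$, the last $L$ rounds and \eqref{eq:normal} give $E([L,v])=\omega^L\eta^2F_v$. For the leaves $\pm\lambda$, we have $E([L,v])=\pm\eta f$. In both cases, $E([L,v])=\eta\delta F_v(f/\delta)$. The first $L$ rounds then give
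\[
D(f)=E(0)=\delta^2F(f/\delta)\qquad\text{for }|f|\leq\tfrac14.
\]
For $|w|>\frac14$, \eqref{eq:global} yields $D(w)-w^2<\eta^2-\frac1{32}<-\eta\leq D(0)$. So $Z(D)\subseteq[-\frac14,\frac14]$. On this interval, $D(f)-f^2=\delta^2(F(f/\delta)-(f/\delta)^2)$. As the interval contains $\delta Z(F)$, both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonneg}]
The upper bounds are recalled in Section~\ref{sec:prelim}. Consider a succinct circuit computing $F$ with $Z(F)=-Z(F)\subseteq[-1,1]$. Apply Proposition~\ref{prop:simulate} and Lemma~\ref{lem:realize}. By Lemma~\ref{lem:contact},
\begin{equation}\label{eq:transfer}
\Vdem_\cM(\rew)=K^2/2+\delta^2\beta(F),\qquad \Vmax_\cM(\rew)=\Vdem_\cM(\rew)\iff0\in Z(F).
\end{equation}
Adding $K$ to the three final rewards makes all rewards non-negative and preserves \eqref{eq:transfer}.

For the demonic variance and the score, we reduce from succinct 3-SAT, which is NEXPTIME-complete \cite[Section~20.1]{Pap94}. An instance is a Boolean circuit that maps each $l$-bit index to a clause over $x_1,\dots,x_{2^l}$. Write the conjunction $\varphi$ of these clauses as a balanced tree, so that $n=2^l+1$ and $d=l+2$. A gate of $F_\varphi$ is specified by its role and a bounded number of $O(l)$-bit indices: a level in \eqref{eq:u}, a literal, the exponent of a constant, or a position in the tree. Its type and inputs are computable from these data in polynomial time. So $F_\varphi$ has a succinct circuit, with dummy gates for unused names. By Proposition~\ref{prop:parabola}(3) and \eqref{eq:transfer}, $\varphi$ is satisfiable iff $\Vdem_\cM(\rew)\geq K^2/2$ iff $\nds(\cM,\rew)>0$.

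For the maximal variance, we use that EXPTIME equals alternating polynomial space \cite{CKS81}. Take such a machine with binary branching and a step counter, so that its configuration graph is acyclic. Use $\max$ for existential and $\avg$ for universal configurations, $0$ for acceptance, and $-1$ for rejection. This succinct circuit computes a constant $F\leq0$, which is $0$ iff the machine accepts. As $Z(F)=\{0\}$ and $\beta(F)=F$, acceptance is equivalent to $\Vmax_\cM(\rew)\geq K^2/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vpe}]
Membership in NEXPTIME is proved in \cite{PSB22}. For hardness, take the system with output $D$ obtained above from a succinct formula, and use the second version of Lemma~\ref{lem:realize}. Since $e_1^2=\max_\lambda(-2\lambda e_1-\lambda^2)$,
\[
\max_{e\in\cK}\,(e_1-e_2+e_1^2)=-K^2/2+\beta(D).
\]
Adding $K$ to the final rewards increases this value by $K$. So the formula is satisfiable iff the threshold $K-K^2/2$ is met. Adding a further $K^2$ makes the threshold positive.
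\end{proof}

\section{Omitted proofs of Section~\ref{sec:integer}}\label{app:integer}

\begin{proof}[Proof of Proposition~\ref{prop:series}]
We first put the machine into a form in which its zero tests are predictable.

\head{A normal form.}
Consider machines with a finite state set $Q$, maps $\tau_0,\tau_1\colon Q\to Q$ and $c\colon Q\to\mathbb N$, and the step
\[
(q,A,B)\longmapsto
\begin{cases}(\tau_0(q),\,A-1,\,B+c(q))&\text{if }A>0,\\
(\tau_1(q),\,B,\,0)&\text{if }A=0.\end{cases}
\]
The run $(q_k,A_k,B_k)_{k\geq0}$ starts with $A_0=0$ and $B_0=1$. In one pass emptying $A$, such a machine can multiply its content by $p\in\{2,3\}$. With a cycle of $p$ states, it can also divide a multiple of $p$ by $p$, or copy the content and branch on its residue modulo $p$. Using the encoding $2^{c_1}3^{c_2}$ of two counters \cite{Min67}, it thus simulates the given machine started on empty counters. Halting corresponds to reaching a state $q_h$ fixed by $\tau_0$ and $\tau_1$.

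Let $b_k=1$ if $A_k=0$, and $b_k=0$ otherwise. We have $b_0=1$. If $b_k=1$, the next such time is $k+1+B_k$. For every $\kappa\in(0,1)$, therefore,
\begin{equation}\label{eq:predict}
\sum_{k\geq0}\kappa^kb_k=1+\sum_{k\geq0}\kappa^{k+1}\,b_k\kappa^{B_k}.
\end{equation}
Put $o_0=1$ and $o_{k+1}=b_k\kappa^{B_k}-\sigma\mathbf 1_{q_k=q_h}$. We will fix $\kappa$ below.

\head{Linear updates.}
Let $x_k\in[-2,2]^d$, where $d=4|Q|+2$, consist of the constant $1$, the number $o_k$, and for each $q\in Q$ the block
\[
\mathbf 1_{q_k=q}\cdot\bigl(1,\,2^{-A_k},\,2^{-B_k},\,\kappa^{B_k}\bigr).
\]
Then $x_{k+1}=\Lambda_{b_k}x_k$ for two matrices $\Lambda_0,\Lambda_1$ with entries in $[-2,2]$. Indeed, $\Lambda_0$ sends the block $(s_1,s_2,s_3,s_4)$ at $q$ to $(s_1,2s_2,2^{-c(q)}s_3,\kappa^{c(q)}s_4)$ at $\tau_0(q)$. The matrix $\Lambda_1$ sends it to $(s_1,s_3,s_1,s_1)$ at $\tau_1(q)$. For fixed $b_k$, the number $o_{k+1}$ is linear in $x_k$ as well.

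There is also a linear form $g$ with $\|g\|_1\leq2d$ and $g(x_k)=4\cdot2^{-A_k}-3$. This value is $1$ if $b_k=1$ and at most $-1$ otherwise. Put
\[
C=8d,\qquad N=2d(1+C),\qquad\kappa=1/(16N).
\]
The choice is not circular, because $d$ and the above bounds do not depend on $\kappa$.

Let $\ell_0,\ell_1$ be the $i$-th rows of $\pm\Lambda_0,\pm\Lambda_1$, with the same sign. Since $|\ell_0(x_k)-\ell_1(x_k)|\leq C$, distinguishing the two values of $b_k$ gives
\begin{equation}\label{eq:mux}
\max\bigl(\ell_0(x_k),\,(\ell_1+Cg)(x_k)\bigr)=\pm x_{k+1,i}+Cb_k .
\end{equation}
Both forms on the left have $1$-norm at most $N$.

\head{Stochastic updates.}
We use the index set $\{1,\dots,d\}\times\{+,-\}$. A form $\ell$ with $\|\ell\|_1\leq N$ defines a probability vector: a coefficient $a\neq0$ at position $i$ puts mass $|a|/N$ on $(i,\operatorname{sgn}a)$, and the remaining mass is split equally between $(1,+)$ and $(1,-)$. Its inner product with the vector $(z\pm x_i)_{i,\pm}$ is $z+\ell(x)/N$.

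Let row $(i,\pm)$ of $P_0$ and of $P_1$ be the probability vectors of the two forms in \eqref{eq:mux}. Let $U_0(i,\pm)=3\pm x_{0,i}$, which lies in $[2,4]$ as $x_0\in[0,1]^d$. By induction, \eqref{eq:mux} gives
\[
N^kU_k(i,\pm)=z_k\pm x_{k,i},\qquad\text{where }z_0=3,\quad z_{k+1}=Nz_k+Cb_k .
\]
Since $N\kappa=1/16$, summing the recurrence yields
\[
\sum_k\kappa^kz_k=\frac{16}5+\rho\sum_k\kappa^kb_k,\qquad\rho=\frac{C}{15N}\in(0,1).
\]
Let $i$ be the coordinate of $o_k$. Let $\nu$ have mass $(1+\rho)/2$ on $(i,-)$ and $(1-\rho)/2$ on $(i,+)$. By \eqref{eq:predict},
\[
\Sigma=\sum_k\kappa^k(z_k-\rho o_k)=\frac{16}5+\sigma\rho\sum_k\kappa^{k+1}\mathbf 1_{q_k=q_h}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
Halting of two-counter machines is undecidable \cite{Min67}. With the data of Proposition~\ref{prop:series} and $D=(D_s)_s$, consider the shift system
\begin{align*}
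D_s(w)&=\max\bigl\{(1+w)U_0(s),\ \tfrac14(P_0D(w+1))_s,\ \tfrac14(P_1D(w+1))_s\bigr\},\\
D_*(w)&=\tfrac12\,\nu\cdot D(w)+\tfrac14D_*(w-1)
\end{align*}
with output $D_*$. On $\mathbb Z$, it is solved by
\[
D(k)=(1+k)U_0,\quad D(-k)=4^{-k}U_k\quad(k\geq0),\qquad D_*(w)=\tfrac12\sum_{k\geq0}4^{-k}\,\nu\cdot D(w-k).
\]
Indeed, for $w\geq0$ the first term of the maximum is at least $2+2w$, and the others are at most $2+w$. For $w\leq-1$ the first term is at most $0$, and the others are positive. By Lemma~\ref{lem:compare}, $D_*(0)=\Sigma/2$.

Lemma~\ref{lem:realize} gives an MDP $\cM$ with $\Phi:=\E^{\max}_\cM(\rew^2)=K^2/2+\Sigma/2$. Let $\vartheta=K^2/2+8/5$. For $\sigma=-1$, we have $\Phi\geq\vartheta$ iff the machine does not halt. For $\sigma=1$, we always have $\Phi\geq\vartheta$, with strict inequality iff it halts.

\head{Maximal variance.}
Offer an initial choice between $\cM$ and a copy with negated rewards. Every scheduler has variance at most $\Phi$. Mixing a scheduler equally with its mirror image gives mean $0$ and keeps the second moment. So the maximal variance is $\Phi$, and we take $\sigma=-1$.

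\head{Demonic variance.}
Take the bound $M$ for $\cM$ so large that $\vartheta\leq M^2$. Let $C=3M$ and $q\in[C^2,4C^2]$. Build an MDP with two initial actions. Action $\alpha$ draws a total reward from $\{0,\pm2C\}$ with mean $0$ and second moment $q$. Action $\alpha'$ tosses a fair coin and either runs $\cM$ or stops with reward $2C$. Its moment pairs are $(C+e_1/2,\,2C^2+e_2/2)$ for $e$ in the set $\cK$ of $\cM$.

The second expression in \eqref{eq:moments} is affine in each pair, so randomizing the initial action does not help. Two schedulers choosing $\alpha'$ achieve at most $2C^2+M^2/2-(C-M/2)^2<\frac32C^2$. The other two combinations give
\[
\Vdem=\max\{q,\ q/2+C^2+\Phi/4\}.
\]
For $q=C^2$ this is $\frac32C^2+\Phi/4$, and we again take $\sigma=-1$.

\head{Score.}
Take $\sigma=1$ and $q=2C^2+\vartheta/2$. With $\Delta=\Phi-\vartheta\in[0,M^2]$, we get $\Vdem=q+\Delta/4$. If $\Delta=0$, action $\alpha$ has this variance, so the score is $0$. If $\Delta>0$, a scheduler choosing $\alpha'$ with probability $p$ has mean at least $pC/2$. Its variance is at most
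\[
q+p\Delta/2-p^2C^2/4\leq q+\Delta^2/(4C^2)<\Vdem .
\]
So the score is positive iff the machine halts.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:oc}]
Take the indices of $U_0$ as control states. In state $s$, action $a\in\{0,1\}$ decrements the counter and moves to $t$ with probability $P_a(s,t)U_0(t)/(4U_0(s))$. These probabilities sum to at most $\frac12$. The remaining mass goes, without changing the counter, to a trap in which the counter stays fixed. By induction, the maximal termination probability from $s$ with counter value $k$ is $4^{-k}U_k(s)/U_0(s)$.

A new initial state increments the counter and loops with probability $\frac14$. It moves to $s$ with probability $\nu(s)U_0(s)/8$ and to the trap otherwise, in both cases keeping the counter. The maximal termination probability is
\[
\sum_{k\geq1}4^{-(k-1)}\cdot\tfrac18\cdot4^{-k}\,\nu\cdot U_k=\tfrac12(\Sigma-\nu\cdot U_0).
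\]
Compare it with $\frac12(\frac{16}5-\nu\cdot U_0)$, using $\sigma=-1$ for the non-strict and $\sigma=1$ for the strict inequality.
\end{proof}

\section{Omitted proofs of Section~\ref{sec:approx}}\label{app:approx}

\begin{proof}[Proof of Lemma~\ref{lem:minimax}]
We have $f(c)=\max_{e\in\cK}(e_2-2ce_1+c^2)$. The expression is affine in $e$ and convex in $c$, and its minimum over $c\in I$ is $e_2-e_1^2$. The minimax theorem gives the first identity. For the second, note that
\[
f(c)-(m-c)^2=\max_{e\in\cK}\,(e_2-2ce_1+2mc-m^2).
\]
Given $e,e'\in\cK$, put $m=e_1$. Then $f(c)-(m-c)^2\geq e_2-m^2$ for all $c$, and $f(m)\geq e_2'-2me_1'+m^2$. Adding these bounds and using \eqref{eq:moments} proves ``$\leq$''.

Conversely, fix $m\in I$. By the minimax theorem, there is $e\in\cK$ such that
\[
\min_{c'\in I}\bigl(f(c')-(m-c')^2\bigr)\leq e_2-2ce_1+2mc-m^2\qquad\text{for all }c\in I.
\]
Let $e'$ attain $f(m)$, put $c=e_1'$, and add $f(m)$ to both sides. The right-hand side becomes $e_2+e_2'-2e_1e_1'\leq2\Vdem_\cM(X)$.
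\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
Let $V_s(w)=\E^{\max}_{\cM,s}((w+\rew)^2)$ and $\mu_s=\E^{\max}_{\cM,s}(\rew)$. The numbers $\mu_s$ are computable by linear programming. The function $V_s$ is convex. By the inequalities of Minkowski and Jensen, $\sqrt{V_s}$ is $1$-Lipschitz and
\begin{equation}\label{eq:size}
|w+\mu_s|\leq\sqrt{V_s(w)}\leq|w+\mu_s|+2M.
\end{equation}
For $s\in T$, we have $V_s(w)=w^2$. For $s\notin T$, every enabled $\alpha$, and all real $w$,
\begin{equation}\label{eq:bellman}
V_s(w)\geq\textstyle\sum_tP(s,\alpha,t)\,V_t(w+\rew(s)).
\end{equation}

\head{A linear program.}
Let $J$ be least with $2^J\eta\geq M/\varepsilon$. Let $\lev(s,w)$ be the least $j\in\{0,\dots,J\}$ with $|w+\mu_s|\leq2^j\eta$, or $J+1$ if there is none. Put $p_{s,J+1}(w)=(1+2\varepsilon)^2(w+\mu_s)^2$. By \eqref{eq:size},
\begin{equation}\label{eq:top}
V_s(w)\leq p_{s,J+1}(w)\leq(1+2\varepsilon)^2V_s(w)\qquad\text{if }\lev(s,w)=J+1.
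\end{equation}
So we may assume that $j_0=\lev(\sinit,w_0)\leq J$.

The unknowns are the coefficients of polynomials $p_{s,j}$, for $s\in S$ and $j\leq J$, of a degree $d$ fixed below. For all $w\in w_0+\mathbb Z$ with $\lev(s,w)\leq j$, we require $p_{s,j}(w)\geq0$ and
\begin{align*}
p_{s,j}(w)&\geq w^2&&\text{if }s\in T,\\
p_{s,j}(w)&\geq\textstyle\sum_tP(s,\alpha,t)\,p_{t,\max(j,\lev(t,w'))}(w')&&\text{if }s\notin T,\ \alpha\text{ is enabled},\ w'=w+\rew(s).
\end{align*}
Let $\hat V$ be the minimum of $p_{\sinit,j_0}(w_0)$.

\head{Lower bound.}
Fix a feasible solution and a scheduler. Along a run, let $w$ be $w_0$ plus the rewards of the states already left, and let $j$ be the largest level seen so far. Stop when $T$ or level $J+1$ is reached, which happens almost surely. The stopped process $p_{s,j}(w)$ is a non-negative supermartingale. At the stopping time it is at least $V_s(w)$, by the constraints and \eqref{eq:top}. Hence $p_{\sinit,j_0}(w_0)\geq\E((w_0+\rew)^2)$, and so $\hat V\geq V$.

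\head{Smoothing.}
Let $\xi=\varepsilon/(J+1)$ and $\sigma_j=\xi2^{j-1}\eta\leq M$. For a standard normal variable $G$ and $j\leq J$, put
\[
W_{s,j}(w)=c_j\,\E\bigl(V_s(w+\sigma_jG)\bigr),\qquad c_j=(1+2\varepsilon)^2(1+\xi)^{2(J-j)}=1+O(\varepsilon).
\]
Put $W_{s,J+1}=p_{s,J+1}$. Convexity and the Lipschitz property give
\[
c_jV_s(w)\leq W_{s,j}(w)\leq c_j\bigl(\sqrt{V_s(w)}+\sigma_j\bigr)^2\qquad(j\leq J).
\]
For fixed $j\leq J$, the functions $W_{s,j}$ satisfy \eqref{eq:bellman}, by averaging over $w$. Suppose that $j<j'=\lev(t,w')\leq J$. Then $\sigma_{j'}\leq\xi\sqrt{V_t(w')}$ by \eqref{eq:size}, so
\[
W_{t,j'}(w')\leq c_{j'}(1+\xi)^2V_t(w')\leq c_jV_t(w')\leq W_{t,j}(w').
\]
For $j'=J+1$, the same conclusion follows from \eqref{eq:top}. Thus the $W_{s,j}$ satisfy all constraints. As $\sigma_{j_0}\leq\xi\max(\sqrt V,\eta)$, we also have $W_{\sinit,j_0}(w_0)\leq(1+O(\varepsilon))(V+\eta^2)$.

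\head{Polynomials.}
Let $\psi(y)=V_s(-\mu_s+\sigma_jy)$. By \eqref{eq:size}, $\psi(G)$ has $L^2$-norm $O(M^2)$. With the Hermite polynomials $H_k$, for which $\E(H_k(G)^2)=k!$,
\[
\E(\psi(x+G))=\E\bigl(\psi(G)e^{xG-x^2/2}\bigr)=\sum_{k\geq0}\E\bigl(\psi(G)H_k(G)\bigr)\frac{x^k}{k!}.
\]
By the Cauchy--Schwarz inequality, the $k$-th term is $O(M^2|x|^k/\sqrt{k!})$. The window $\lev(s,w)\leq j$ corresponds to $|x|\leq2/\xi$. There, the term is $O(M^22^{-k})$ once $k\geq16e/\xi^2$. So for $\zeta=\eta/M$ and some $d=O(\xi^{-2}+\log(M/\eta))$, there are polynomials $q_{s,j}$ of degree at most $d$ within $\zeta$ of $W_{s,j}$ on this window.

Let $\tau_s\leq M$ be the maximal expected time to reach $T$ from $s$, and put $p_{s,j}=q_{s,j}+\zeta(1+2\tau_s)$. On the windows,
\[
W_{s,j}+2\zeta\tau_s\leq p_{s,j}\leq W_{s,j}+2\zeta(1+\tau_s).
\]
The upper bound trivially holds for $j=J+1$ too. Since $\tau_s\geq1+\sum_tP(s,\alpha,t)\tau_t$ for $s\notin T$, these polynomials are feasible. Therefore $\hat V\leq W_{\sinit,j_0}(w_0)+4\eta\leq(1+O(\varepsilon))V+O(\eta)$.

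\head{Running time.}
The program has polynomially many unknowns, and each constraint has polynomial encoding length. Such a program can be solved in polynomial time if violated constraints can be found in polynomial time \cite[Theorem~6.4.9]{GLS88}. For fixed $s,j,\alpha$, the window splits into $O(|S|J)$ intervals on which all levels $\lev(t,w')$ are constant. On each interval, we have to test whether an explicit rational polynomial is negative at some point of $w_0+\mathbb Z$. To do so, isolate its real roots and evaluate it at the points of $w_0+\mathbb Z$ next to the roots and to the endpoints. This takes polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fptas}]
After clearing denominators, weighted reachability is a special case of accumulated integer rewards. Let $v$ be the variance under the memoryless scheduler that chooses all enabled actions uniformly. It is computable in polynomial time from linear equations for the first two moments. This scheduler gives positive probability to every finite path from $\sinit$. So if $v=0$, then $\Vmax=\Vdem=0$.

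Otherwise, let $\eta=\varepsilon\min(1,v)\leq\varepsilon\Vmax$. Let $\Delta$ be the length of the interval $I$ in Lemma~\ref{lem:minimax}. Mixing schedulers of minimal and maximal expectation equally shows $\Delta^2\leq4\Vmax$. On $I$, the function $f$ is $2\Delta$-Lipschitz and at most $\Vmax+\Delta^2\leq5\Vmax$.

Restrict $m$ and $c$ in Lemma~\ref{lem:minimax} to $\lceil1/\varepsilon\rceil+1$ equally spaced points of $I$, and evaluate $f$ there by Proposition~\ref{prop:second}. Both steps change the two expressions by $O(\varepsilon\Vmax)$. As $\Vmax\leq\Vdem$, dividing $\varepsilon$ by an absolute constant gives relative error $\varepsilon$. The claim for the score follows because $\Vdem\leq2\Vmax$ \cite{Pir24}.
\end{proof}

\end{document}
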